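\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\longrightarrow}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pone}{\mathbb{P}^1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\length}{length}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A numerical criterion for families of $D$-minimal models]{A numerical criterion for families of $D$-minimal models and applications to 3-fold flops}
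\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30 (primary), 14B07, 14D06 (secondary)}

\begin{document}

\begin{abstract}
Let $X/S$ be a flat projective family of varieties of klt type, of any dimension and over any reduced base, and let $D$ be a family of Weil divisors on it. We prove that the $D_s$-minimal models form a family if and only if their intersection numbers are locally constant. Nothing is assumed about the total space. We also extend Tziolas's criterion by crepant divisors to klt pairs. As an application we decide when the flops of a one parameter family of canonical 3-folds form a family, and we show that this can fail at a hypersurface triple point.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The $D$-minimal model of a normal variety is the small modification on which the Weil divisor $D$ becomes $\Q$-Cartier and relatively ample. Flips and flops are the basic examples. The model exists whenever the variety is of klt type \cite{BCHM}, but its formation does not commute with passing to the fibers of a family.

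Tziolas \cite{Tzi05} asked when the models of the fibers do fit together. For a proper family $X/T$ of canonical 3-folds over a smooth curve, he proved that they do if the number of crepant divisors of $X_t$ centered in the support of $D_t$ is constant \cite[Theorem 2.4]{Tzi05}. This condition is not necessary. He also asked whether flops of canonical 3-folds always form families, as terminal flops do \cite{KM92}, and he proved this for hypersurface double points. His application to divisorial contractions onto smooth curves has since been carried much further \cite{CCC}, and we do not return to it.

More is now known about other divisors and other models. The $K$-negative steps of the minimal model program extend from a canonical fiber to the family \cite{dFH11,Kol21}, and Totaro \cite{Tot12} gave examples of how differently a flip can behave on the special and on the general fiber. The closest results to ours are Koll\'ar's numerical criteria; see \cite{Kol15} and \cite[Chapter 5]{Kol23}. They characterize, by the constancy of volumes or intersection numbers, the existence of simultaneous canonical models and modifications. They also decide when a divisor that is already Cartier on every fiber is Cartier on the total space; for normal fibers this uses \cite{BdJ14}. They do not cover the minimal model of an arbitrary Weil divisor.

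In the first part of this paper we give a necessary and sufficient condition. Let $X/S$ be a flat projective family of $n$-folds of klt type over a connected reduced base, let $H$ be relatively ample, and let $D_s^{\min}$ be the transform of $D_s$ on its minimal model. Corollary~\ref{numbers} says that the models form a family, in the sense of Definition~\ref{family}, exactly when the numbers
\[
(D_s^{\min})^i\cdot H^{n-i},\qquad 0\leq i\leq n,
\]
do not depend on $s$. Theorem~\ref{main} is more precise. Near a point $0\in S$ one volume is enough, and the only hypothesis is that the model of the single fiber $X_0$ exists and satisfies $R^1\pi_*\sO=0$ for a resolution $\pi$. The existence of the models of the nearby fibers, and of the total space, is part of the conclusion. The criterion also holds for $\Q$-Gorenstein families of log canonical pairs whose fibers have $D_s$-minimal models. For arbitrary normal fibers it is false, even if they have rational singularities (Example~\ref{sharp}).

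We then return to crepant divisors. Theorem~\ref{defect} gives a local necessary and sufficient condition, with one equation for each crepant divisor of the special fiber. Theorem~\ref{count} extends Tziolas's theorem to klt pairs of any dimension. Here the family need not be $\Q$-Gorenstein: the constancy of the number of crepant divisors forces it to be so.

In the second part we apply this to flops. We attach a local intersection number to a flop of canonical 3-folds, and prove that the flops form a family if and only if this number is conserved (Theorem~\ref{flop}). Example~\ref{cubic} answers Tziolas's question on flops in the negative and shows that his result on double points cannot be extended to triple points.

The main difficulty is that the total space of a family of varieties of klt type need not be of klt type, so that \cite{BCHM} does not give its $D$-minimal model. We use instead Theorem~\ref{sections}, which holds for any big divisor with a mildly singular ample model: if the volume is constant, then all sections of sufficiently divisible degree extend. Its proof first extends adjoint sections, by the vanishing argument familiar from \cite{Siu98,Kaw99}. Local duality then removes the canonical sheaf, one infinitesimal neighborhood at a time, and a count of sections algebraizes the result. The passage from the canonical sheaf to the structure sheaf is inspired by \cite{Elk78}, and the use of local cohomology by \cite{SGA2}.

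\section{Notation and terminology}

We work over $\C$ and follow \cite{KM98} for discrepancies and singularities of pairs. The birational transform of a divisor $D$ on a model $Y$ is $D^Y$. A normal variety $X$ is \emph{of klt type} if locally there is a $\Delta\geq 0$ such that $(X,\Delta)$ is klt. We use the results of \cite{BCHM} over base varieties that need not be quasi-projective; see \cite{LM22}.

For a klt pair $(X,\Delta)$, an exceptional divisor $F$ over $X$ is called \emph{crepant} if $a(F,X,\Delta)\leq 0$. There are finitely many \cite[2.36]{KM98}, and $e(X,\Delta;N)$ is the number of those with center in a closed set $N$. A \emph{terminalization} is a projective birational morphism from a normal variety whose exceptional divisors are exactly the crepant ones. For a canonical variety these are the usual notions.

\begin{definition}
The \emph{$D$-minimal model} of a normal variety $X$ is a small projective birational morphism $X^{\min}\la X$, with $X^{\min}$ normal, such that the transform $D^{\min}$ of $D$ is $\Q$-Cartier and ample over $X$.
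\end{definition}

It exists if and only if $\bigoplus_{m\geq0}\sO_X(mD)$ is finitely generated, and then it is the $\Proj$ of this algebra \cite[6.2]{KM98}. If $X$ is of klt type, then $X^{\min}$ exists by \cite{BCHM}. It is again of klt type, and so it has rational singularities.

A normal variety $B$ is \emph{1-rational} if $R^1\pi_*\sO_{\widetilde B}=0$ for a resolution $\pi\colon\widetilde B\la B$. We use two consequences. First, $B$ has rational singularities in codimension two, so $\pi_*\omega_{\widetilde B}=\omega_B$ there. Second, $B$ is $S_3$. Indeed, at a point $z$ of codimension at least three $H^2_z(\sO_B)$ injects into $H^2_z(R\pi_*\sO_{\widetilde B})$, which is zero by duality and Grauert--Riemenschneider vanishing.

The volume of a Weil divisor $L$ on a normal projective $n$-fold $X$ is $\vol(L)=\limsup n!\,h^0(mL)/m^n$. If it is positive, then $L$ is \emph{big} and the $\limsup$ is a limit \cite{FKL16}. If in addition $\bigoplus_{m\geq0}H^0(X,mL)$ is finitely generated, its $\Proj$ is the \emph{ample model} $B$ of $L$. It is normal, and $X\dashrightarrow B$ is a birational map whose inverse contracts no divisor. A statement holds for \emph{sufficiently divisible} $m$ if it holds for all positive multiples of some integer.

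A \emph{family} $X/S$ is a flat morphism $\sigma\colon X\la S$ of schemes of finite type, with $S$ reduced, whose fibers are normal varieties of dimension $n$. Let $i\colon U\hookrightarrow X$ be the smooth locus of $\sigma$. A \emph{family of divisors} $D$ is a Cartier divisor on $U$ whose support contains no fiber. It defines a Weil divisor $D_s$ on each $X_s$, and we put $\sO_X(D)=i_*\sO_U(D)$. The letter $T$ always denotes a smooth curve, with a closed point $0$. Over $T$ the total space is normal, and a family of divisors is just a Weil divisor that contains no fiber.

\begin{definition}\label{family}
The $D_s$-minimal models \emph{form a family} if there is a projective morphism $g\colon Z\la X$ such that $Z$ is flat over $S$, each $Z_s\la X_s$ is the $D_s$-minimal model $X_s^{\min}\la X_s$, and some $\sO_U(rD)$, $r>0$, extends to a line bundle $\mathcal A$ on $Z$.
\end{definition}

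In this case $g_*\mathcal A^m=\sO_X(mrD)$, so $Z$ is unique. Over $T$ it is the $D$-minimal model of $X$. The requirement on $\mathcal A$ is the one imposed on simultaneous canonical models in \cite{Kol15}. It is not written out in \cite{Tzi05}, but the family constructed in \cite[Theorem 2.4]{Tzi05} satisfies it. Without it, a family of quadric surfaces acquiring a node would count as its own model for a ruling $D$, although $D$ is not $\Q$-Cartier on the total space. It is automatic in the following case, which is a form of Grothendieck's local Lefschetz theorem.

\begin{lemma}\label{lefschetz}
Let $X/T$ be a family and $Z\la X$ a projective morphism, with $Z$ flat over $T$ and $Z_0=X_0^{\min}$. If $Z_0$ is $S_3$ and smooth in codimension two, then $Z$ is the $D$-minimal model of $X$ over a neighborhood of $X_0$.
\end{lemma}

\begin{proof}
Near $Z_0$, the variety $Z$ is normal and small over $X$, so we need only show that $D^Z$ is $\Q$-Cartier. We may assume that $Z$ is affine and that $rD_0^{\min}\sim0$. Let $N=\operatorname{Sing}Z_0$, let $\mathcal F=\sO_Z(rD^Z)$, and let $t$ be a parameter at $0$. The module $H^1(Z\setminus N,\mathcal F)=H^2_N(\mathcal F)$ is finitely generated \cite[VIII.2.3]{SGA2}. Since $H^1(Z_0\setminus N,\sO)=0$, multiplication by $t$ is surjective on it, and so it vanishes. Hence a nowhere vanishing section of $\mathcal F$ on $Z_0\setminus N$ extends to $Z$. The zero divisor of the extension meets $Z_0$ only in $N$, and therefore misses $Z_0$.
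\end{proof}

\section{Criteria for families of $D$-minimal models}

\noindent\textbf{Problem:} Given a family $X/S$ and a family of divisors $D$, decide from the fibers whether the $D_s$-minimal models form a family.

\smallskip
For projective families the answer is as follows.

\begin{theorem}\label{main}
Let $X/S$ be a projective family, $H$ a relatively ample Cartier divisor, $D$ a family of divisors and $0\in S$ a closed point. Assume one of the following.
\begin{enumerate}
\item[(a)] $X_0^{\min}$ exists and is 1-rational. This holds if $X_0$ is of klt type.
\item[(b)] $X_s^{\min}$ exists for every closed point $s$, and there is a family of effective $\Q$-divisors $\Delta$ such that $K_{X/S}+\Delta$ is $\Q$-Cartier and every $(X_s,\Delta_s)$ is log canonical.
\end{enumerate}
Fix an integer $k$ such that $D_0^{\min}+kH$ is ample on $X_0^{\min}$, and put $L=D+kH$. Let $\eta$ run over the generic points of the components of $S$ through $0$. Then $\vol(L_\eta)\leq\vol(L_0)$, and the following are equivalent.
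\begin{enumerate}
\item Over a neighborhood of $0$, the $D_s$-minimal models exist and form a family.
\item $\vol(L_\eta)=\vol(L_0)$ for every $\eta$.
\item For sufficiently divisible $m$, the sheaf $\sO_X(mD)$ is flat over $S$ and commutes with base change along $X_0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{numbers}
Let $X/S$ be a projective family over a connected base. Suppose that (a) holds at every closed point, for instance that all the fibers are of klt type, or that (b) holds. Then the $D_s$-minimal models form a family if and only if the numbers $(D_s^{\min})^i\cdot H^{n-i}$, $0\leq i\leq n$, are independent of $s$.
\end{corollary}

\begin{proof}
Intersection numbers of line bundles are constant in a flat family. For the converse fix $0$, and choose a very general point on each component through $0$. Take $k$ such that $D_s^{\min}+kH$ is ample at $0$ and at these finitely many points. At all of them $\vol(L_s)=(D_s^{\min}+kH)^n$. By Lemma~\ref{basechange}(1) below, the volume at a very general point is the volume at the generic point. So Theorem~\ref{main} gives a family near $0$, and these families glue by uniqueness.
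\end{proof}

Case (a) rests on the next result, which is proved in \S\ref{proofsections}.

\begin{theorem}\label{sections}
Let $X/S$ be a projective family, $L$ a family of divisors, and $\eta$ the generic point of a component of $S$ through a closed point $0$. Suppose that $L_0$ is big and has a 1-rational ample model. If $\vol(L_\eta)=\vol(L_0)$, then
\[
h^0(X_\eta,mL_\eta)=h^0(X_0,mL_0)
\]
for sufficiently divisible $m$.
\end{theorem}

We need some lemmas. The first belongs to Koll\'ar's theory of hulls \cite[Chapters 3 and 9]{Kol23}, and we include the short proof.

\begin{lemma}\label{basechange}
Let $X/S$ be a projective family and $L$ a family of divisors.
\begin{enumerate}
\item The function $s\mapsto h^0(X_s,L_s)$ is upper semicontinuous. If it takes the same value at $0$ and at the generic points of all components through $0$, then every section of $\sO_{X_0}(L_0)$ extends over a neighborhood of $0$.
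\item If $\sO_X(L)\la\sO_{X_0}(L_0)$ is surjective, then along $X_0$ the sheaf $\sO_X(L)$ is flat over $S$ and commutes with base change.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $S$ is affine. Extend $\sO_U(-L)$ to a coherent sheaf on $X$, present it by sums of very negative line bundles, and dualize. We get a map $\varphi\colon\mathcal E\la\mathcal E'$ of vector bundles such that $\sigma_*\mathcal E$ and $\sigma_*\mathcal E'$ are locally free and commute with base change. The equality $i_*\sO_U=\sO_X$ holds after any base change, because the fibers are normal. Hence, after any base change, $\ker\varphi=i_*\sO_U(L)$.

In particular $H^0(X_s,L_s)$ is the kernel at $s$ of the map of vector bundles $\sigma_*\varphi$. This gives (1), since a map of constant rank on a reduced scheme has a locally free cokernel. The hypothesis of (2) says that $\operatorname{Tor}_1^{\sO_S}(\operatorname{coker}\varphi,\C(0))=0$. So $\operatorname{coker}\varphi$ is flat along $X_0$ by the local criterion, and (2) follows.
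\end{proof}

\begin{remark}\label{curve}
To compare $0$ with a generic point $\eta$, we may pull back to a smooth curve whose image contains $0$ and a very general point of the closure of $\eta$. By Lemma~\ref{basechange}(1) this changes none of the numbers $h^0(mL_\eta)$.
\end{remark}

\begin{lemma}\label{growth}
Let $A$ be an ample Cartier divisor on a normal projective $n$-fold $B$. Let $W_m\subset H^0(B,mA)$ be a graded subalgebra, with base ideals $\mathfrak b_m$. If the codimension of $W_m$ is $o(m^n)$, then $\inf_m\ord_F(\mathfrak b_m)/m=0$ for every divisor $F$ over $B$.
\end{lemma}

\begin{proof}
Let $\pi\colon B'\la B$ be a resolution on which $F$ appears. If the infimum is at least $\epsilon>0$, then $W_m\subset H^0(B',m(\pi^*A-\epsilon F))$, and so $\vol(\pi^*A-\epsilon F)=\vol(\pi^*A)$. By \cite[Theorem A]{FKL16}, if subtracting an effective divisor from a big one preserves the volume, then it preserves the number of sections of every multiple. This is impossible, because $\pi^*A$ is semiample.
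\end{proof}

Let $X/T$ be a family, not necessarily proper, such that $X_0^{\min}$ exists. Let $F$ be a divisor over $X_0$ and $x$ the generic point of its center. We define the \emph{defect} of $D$ along $F$ by
\[
\delta_F(D)=\inf_m\frac1m\min_{\phi\in\sO_X(mD)_x}\ord_F(\phi|_{X_0})
-\inf_m\frac1m\min_{\phi\in\sO_{X_0}(mD_0)_x}\ord_F(\phi).
\]
It is nonnegative, and it is zero if $D$ is $\Q$-Cartier at $x$.

\begin{remark}\label{usegrowth}
Suppose that in Lemma~\ref{growth} the pair $(B,A)$ agrees with $(X_0^{\min},rD_0^{\min})$ over a neighborhood of $x$, and that the germs at $x$ of the elements of $W_m$ lift to $\sO_X(mrD)$. Then $\delta_F(D)\leq\ord_F(\mathfrak b_m)/mr$ for all $m$. So the lemma gives $\delta_F(D)=0$.
\end{remark}

\begin{lemma}\label{compare}
Suppose that the $D$-minimal model $Z$ of $X$ also exists and that its fiber $Z_0$ is $S_2$. Let $Z_0^\nu$ be the normalization of $Z_0$. If $Z_0=X_0^{\min}$, then all defects vanish. Conversely, if $\delta_F(D)=0$ for every prime divisor $F\subset Z_0^\nu$ that is exceptional over $X_0$, then $Z_0=X_0^{\min}$.
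\end{lemma}

\begin{proof}
Since $Z\la X$ is small and is an isomorphism over $U$, the fiber $Z_0$ is integral and birational to $X_0$. On a common resolution of $X_0^{\min}$ and $Z_0$, let $P$ and $P'$ be the pullbacks of $D_0^{\min}$ and $D^Z$. By relative ampleness, for sufficiently divisible $m$ the sheaf $\sO(mP)$ is generated by $\sO_{X_0}(mD_0)$, and $\sO(mP')$ by the image of $\sO_X(mD)$. Hence
\[
P-P'=\sum_F\delta_F(D)F.
\]
This proves the first assertion. Under the hypothesis of the second, $P-P'$ is effective, and it is exceptional and nef over $Z_0^\nu$. So it vanishes by the negativity lemma \cite[3.39]{KM98}. Thus $X_0^{\min}$ and $Z_0^\nu$ are the relative ample models of the same divisor, and they are equal. The preimage of $U_0$ therefore contains all codimension one points of $Z_0$. So $Z_0$ is normal by Serre's criterion.
\end{proof}

Note that if $Z_0=X_0^{\min}$, then $Z$ is a family of minimal models after shrinking $T$, since its general fiber is normal and small over $X_t$.

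\begin{proposition}\label{lc}
Let $X/T$ be a family such that $(X,X_0+\Delta)$ is log canonical. If $X^\circ=X\setminus X_0$ has a $D$-minimal model $Z^\circ$, then so does $X$ after shrinking $T$ around $0$.
\end{proposition}

\begin{proof}
We use the following theorem of Hacon and Xu \cite[Theorem 1.1]{HX13}. A dlt pair with rational boundary, projective over $X$, has a good minimal model over $X$ if it has one over an open set $X^\circ$ and all its log canonical centers meet the preimage of $X^\circ$.

We may assume that $X$ is affine. Choose $r$ such that $rD^{Z^\circ}$ is very ample over $X^\circ$. Let $\mu\colon W\la X$ be a log resolution of $(X,X_0+\Delta)$ that dominates the blow up of $\sO_X(rD)$, and hence $Z^\circ$. Let $G\in|rD|$ be general. Then $G^W$ is a general member of a free linear system. Let $E^h$ and $E^v$ be the sums of the exceptional divisors that do and do not dominate $T$. After shrinking $T$, the divisor $E^v$ lies over $0$. Put $\Gamma=\Delta^W+E^h+\frac12E^v$. Then
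\[
K_W+\Gamma=\mu^*(K_X+\Delta)+\sum c_iE_i,
\]
where $c_i\geq0$, and $c_i\geq\frac12$ for the components of $E^v$.

Let $0<\epsilon<1$ be rational. No log canonical center of $(W,\Gamma+\epsilon G^W)$ lies over $0$, by the normal crossing condition. The pair $(Z^\circ,\Delta^{Z^\circ}+\epsilon G^{Z^\circ})$ is log canonical, and its log canonical divisor is ample over $X^\circ$. A minimal model of $(W,\Gamma+\epsilon G^W)$ over $Z^\circ$ exists and is crepant over this pair \cite[1.34--1.36]{Kol13}. It is therefore a good minimal model over $X^\circ$. So there is a good minimal model over $X$, and its canonical model $Z$ extends $Z^\circ$.

Take a nonzero regular function $\phi$ on $X$ that vanishes on $G$, and put $N=\dv_W(\phi)-G^W\geq0$. Then $K_W+\Gamma+\epsilon G^W\sim_{\Q,X}\sum c_iE_i-\epsilon N$. The sections of the multiples of the right hand side are regular functions on $X$. So for small $\epsilon$ every component of $E^v$ lies in the stable base locus and is contracted. Thus $Z\la X$ is small. Since $K_X+\Delta$ is $\Q$-Cartier, $G^Z$ is relatively ample.
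\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequality follows from Lemma~\ref{basechange}(1).

If (1) holds, then $\mathcal A(rkH)$ is ample on $Z_0$ and hence on the nearby fibers. Its top self-intersection is constant, and this gives (2).

Assume (2). We claim that $h^0(mL_\eta)=h^0(mL_0)$ for every $\eta$ and sufficiently divisible $m$. The ample model of $L_0$ is $X_0^{\min}$, so in case (a) this is Theorem~\ref{sections}.

In case (b) we may assume that $S=T$ is an affine curve, by Remark~\ref{curve}. Then $(X,X_0+\Delta)$ is log canonical by inversion of adjunction \cite{Kwk07}. A very general fiber, with its divisor, is isomorphic as a scheme to the geometric generic fiber. So the $D$-minimal model exists over $\eta$, and hence over a dense open subset of $T$. By Proposition~\ref{lc} we may assume that $X$ has a $D$-minimal model $Z$. The pair $(Z,Z_0+\Delta^Z)$ is log canonical, so $Z_0$ is $S_2$ \cite[Theorem 2.3]{Kol23}. The image of $H^0(X,mL)$ in $H^0(X_0,mL_0)$ has dimension $h^0(mL_\eta)$, so its codimension is $o(m^n)$. By Remark~\ref{usegrowth} all defects vanish, and $Z_0=X_0^{\min}$ by Lemma~\ref{compare}. Now $L^Z$ is ample near $Z_0$, and the claim follows from Serre vanishing.

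By the claim and Lemma~\ref{basechange}(1), all sections of $\sO_{X_0}(mL_0)$ extend. This sheaf is the direct image of a high power of an ample line bundle on $X_0^{\min}$. By Serre vanishing it is $0$-regular with respect to a fixed very ample divisor, and hence globally generated. Therefore $\sO_X(mD)\la\sO_{X_0}(mD_0)$ is surjective, and Lemma~\ref{basechange}(2) gives (3).

Assume (3), and work first over $\Spec\sO_{S,0}$. For sufficiently divisible $r$ the algebra $\bigoplus_m\sO_X(mrD)$ is flat and restricts to $\bigoplus_m\sO_{X_0}(mrD_0)$. By Nakayama's lemma it is generated in degree one. Its $\Proj$ spreads out over a neighborhood of $0$ to a projective morphism $Z\la X$ that is an isomorphism over $U$. Here $Z$ is flat over $S$, $Z_0=X_0^{\min}$, and a relatively ample line bundle extends $\sO_U(rD)$. For $s$ near $0$ the fiber $Z_s$ is normal and $Z_s\setminus U_s$ has codimension at least two, since both conditions are open. This is (1).
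\end{proof}

For $\Q$-Gorenstein families of klt pairs there is a local criterion that involves only the crepant divisors.

\begin{theorem}\label{defect}
Let $X/T$ be a family such that $K_X+\Delta$ is $\Q$-Cartier and $(X_0,\Delta_0)$ is klt. The $D_t$-minimal models form a family in a neighborhood of $X_0$ if and only if $\delta_F(D)=0$ for every crepant divisor $F$ of $(X_0,\Delta_0)$.
\end{theorem}

\begin{proof}
Near $X_0$ the pair $(X,X_0+\Delta)$ is plt \cite[5.50]{KM98}. So the $D$-minimal model $Z$ exists, $(Z,Z_0+\Delta^Z)$ is plt, and $Z_0$ is normal \cite[5.51]{KM98}. By adjunction the pullback of $K_{X_0}+\Delta_0$ to $Z_0$ is $K_{Z_0}$ plus the different, which is effective. Hence every exceptional divisor of $Z_0\la X_0$ is crepant. Now apply Lemma~\ref{compare}.
\end{proof}

The next theorem contains \cite[Theorem 2.4]{Tzi05}. To recover it take $n=3$, $\Delta=0$ and $N=X$ or $N=\operatorname{supp}D$, and recall that $K_X$ is $\Q$-Cartier when the fibers are canonical \cite{Kaw99}.

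\begin{theorem}\label{count}
Let $X/T$ be a proper family and $\Delta$ a family of effective $\Q$-divisors such that every $(X_t,\Delta_t)$ is klt. Let $N\subset X$ be a closed set, possibly $X$ itself, outside which $K_X+\Delta$ is $\Q$-Cartier. Put $e(t)=e(X_t,\Delta_t;N_t)$. Then $e(t)$ has a constant value $e$ on a punctured neighborhood of $0$, and $e(0)\geq e$. If $e(0)=e$, the following hold after shrinking $T$.
\begin{enumerate}
\item $K_X+\Delta$ is $\Q$-Cartier.
\item If $D$ is $\Q$-Cartier outside $N$, then the $D_t$-minimal models form a family.
\item If $N=X$, then after a finite base change there is a projective morphism $Y\la X$, with $Y$ $\Q$-factorial, all of whose fibers $Y_t\la X_t$ are terminalizations.
\end{enumerate}
\end{theorem}

\begin{proof}
As in \cite{Tzi05}, we extract the crepant divisors of the general fiber. The special fiber is then controlled by adjunction and negativity, in the manner of \cite{KSB88} and \cite[Chapter 5]{Kol23}.

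By comparison with a very general fiber, $K_X+\Delta$ is $\Q$-Cartier and klt over the generic point of $T$. Let $X^\flat$ be the open set where it is $\Q$-Cartier. After shrinking $T$, this set contains $X\setminus X_0$, and $(X^\flat,X_0+\Delta)$ is plt.

Take a log resolution $\mu\colon W\la X$ of $(X,X_0+\Delta)$ such that over the generic point of $T$ the divisors of negative discrepancy on $W$ are disjoint \cite[2.36]{KM98}. For general $t$ the resolution $W_t\la X_t$ has the same property, and so it contains all the crepant divisors. Assertions (1) and (2) may be checked after a finite base change. We may therefore assume that the horizontal exceptional divisors have irreducible general fibers. Let $E_1,\dots,E_e$ be those that are crepant and have center in $N$. Then $e(t)=e$ for general $t$.

Choose a rational $0<\epsilon<1$ such that all discrepancies of $(X_0,\Delta_0)$, and those of all $\mu$-exceptional divisors over $(X^\flat,X_0+\Delta)$, exceed $-1+\epsilon$. Let $E'$ be the sum of the remaining exceptional divisors of $\mu$, and put
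\[
\Gamma=\Delta^W-\sum a(E_i,X^\flat,\Delta)E_i+(1-\epsilon)E'.
\]
The pair $(W,X_0^W+\Gamma)$ is plt, and it becomes klt when we subtract a small multiple of the fiber $W_0$. By \cite{BCHM} it has a $\Q$-factorial minimal model $h\colon Y\la X$. Over $X^\flat$, the divisor $K_W+X_0^W+\Gamma$ exceeds the pullback of $K_X+X_0+\Delta$ by an effective divisor with support $E'$. So over $X^\flat$ the morphism $h$ is crepant, and its exceptional divisors are the $E_i$.

The transform $\Sigma=X_0^Y$ is normal. Let $h_0\colon\Sigma\la X_0$ be the induced map, and write $(K_Y+\Sigma+\Gamma^Y)|_\Sigma=K_\Sigma+\Gamma_\Sigma$. The divisor
\[
G=h_0^*(K_{X_0}+\Delta_0)-(K_\Sigma+\Gamma_\Sigma)
\]
lies over $X_0\setminus X^\flat\subset N_0$ and is exceptional. Since $-G$ is $h_0$-nef, $G\geq0$. Hence for every prime divisor $F$ on $\Sigma$,
\[
0\leq\operatorname{mult}_F\Gamma_\Sigma\leq-a(F,X_0,\Delta_0)<1-\epsilon.
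\]
In particular all $h_0$-exceptional divisors are crepant. The fiber $Y_0$ is connected. If it were reducible, another component would meet $\Sigma$ in a divisor, since $Y$ is $\Q$-factorial. This component has coefficient $1-\epsilon$ in $\Gamma^Y$, so by the formula for the different \cite[\S4.1]{Kol13} the coefficient of $\Gamma_\Sigma$ there would be at least $1-\epsilon$. Therefore $Y_0=\Sigma$.

The set $h(E_i)$ has codimension at least two and dominates $T$. So $E_i|_{Y_0}$ is $h_0$-exceptional, and it lies over $N_0$. By properness, a contracted curve of the generic fiber specializes to a sum of contracted curves of $Y_0$. Consequently:
\begin{equation}\label{special}
\begin{gathered}
\text{a $\Q$-divisor on $Y$ that is numerically $h$-trivial on $Y_0$}\\
\text{is numerically $h$-trivial on the generic fiber.}
\end{gathered}
\end{equation}
Together with the negativity lemma, this shows that the divisors $E_i|_{Y_0}$ are linearly independent. Hence $e(0)\geq e$.

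Suppose that $e(0)=e$. Then every crepant divisor centered in $N_0$ appears on $Y_0$, which proves (3). Moreover the $E_i|_{Y_0}$ span the space of exceptional $\Q$-divisors over $N_0$. Write $G=\sum c_iE_i|_{Y_0}$, and apply \eqref{special} to $K_Y+Y_0+\Gamma^Y+\sum c_iE_i$. We find that $\sum c_iE_i$ is numerically $h$-trivial on the generic fiber, so all $c_i$ vanish. The $h$-semiample divisor $K_Y+Y_0+\Gamma^Y$ is thus numerically trivial over $X_0$. Its ample model is finite and birational over $X$ near $X_0$, so it equals $X$ there. This proves (1).

Now $(X,X_0+\Delta)$ is plt. So the $D$-minimal model $Z$ exists, and $Z_0$ is normal. Replace $Y$ by a $\Q$-factorial model over $Z$ that extracts exactly $E_1,\dots,E_e$ \cite[Corollary 1.4.3]{BCHM}. It is crepant over $X$ with effective boundary. As before $Y_0$ is normal, its exceptional divisors are crepant, and the $E_i|_{Y_0}$ are independent. So again they span the exceptional $\Q$-divisors over $N_0$.

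Let $F\subset Z_0$ be a divisor that is exceptional over $X_0$. It lies over $N_0$, so its transform is a component of some $E_i\cap Y_0$. But the image of $E_i$ in $Z$ has codimension at least two and dominates $T$, so it cannot contain $F$. Hence $Z_0\la X_0$ is small, and (2) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{sections}}\label{proofsections}

By Remark~\ref{curve} we may assume that the base is an affine curve $T$, that $0$ is defined by a function $t$, and that $dt$ generates $\omega_T$. Let $B$ be the ample model of $L_0$. After replacing $L$ by a multiple, $A=L_0^B$ is very ample, and for all $m\geq1$
\[
H^0(X_0,mL_0)=H^0(B,mA),\qquad H^1(B,mA)=0.
\]
Put $R_m=H^0(X,mL)$, viewed as a set of rational functions, and let $W_m$ be its image in $H^0(B,mA)$. Then $\dim W_m=\rk R_m=h^0(mL_\eta)$. By hypothesis $W_m$ has codimension $o(m^n)$. Fix a resolution $\pi\colon\widetilde B\la B$, and put
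\[
G_l=H^0(\widetilde B,K_{\widetilde B}+l\pi^*A).
\]

\smallskip
\noindent\textit{Step 1: for $l\geq1$, every element of $G_l$ is the restriction of an element of $H^0(X,K_{X/T}+lL)$.}

Let $\mathfrak b_p$ be the base ideal of $W_p$ on $\widetilde B$. The closed sets $\{z:\ord_z\mathfrak b_p\geq p/l\}$ decrease when $p$ is replaced by a multiple. Their intersection is empty, by Lemma~\ref{growth} applied to the blow up of each closed point. So one of them is empty. For such a $p$ the multiplier ideal of $\mathfrak b_p^{l/p}$ is trivial \cite[9.5.13]{Laz04}. We may also assume that $R_p$ defines a generically finite map of $X_\eta$.

Choose a resolution $\mu\colon X'\la X$ with the following properties. The fractional ideal $R_p\cdot\sO_{X'}$ is $\sO_{X'}(M)$ for a divisor $M$. The transform $\Sigma$ of $X_0$ has a birational morphism $\rho\colon\Sigma\la\widetilde B$. The divisor $\Sigma+\operatorname{supp}M$ has simple normal crossings. Then $M$ is nef and big over $T$, it does not contain $\Sigma$, and $\mu_*M\leq pL$. By Kawamata--Viehweg vanishing, the map
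\[
H^0\bigl(X',K_{X'}+\Sigma+\lceil\tfrac lpM\rceil\bigr)\la
H^0\bigl(\Sigma,K_\Sigma+\lceil\tfrac lpM|_\Sigma\rceil\bigr)
\]
is surjective. Its source is contained in $H^0(X,K_X+X_0+lL)$, which we identify with $H^0(X,K_{X/T}+lL)$ by means of $dt/t$. Write $\mathfrak b_p\cdot\sO_\Sigma=\sO_\Sigma(-F)$. Then $M|_\Sigma=p\rho^*\pi^*A-F$, and
\[
K_\Sigma+\lceil\tfrac lpM|_\Sigma\rceil
=\rho^*(K_{\widetilde B}+l\pi^*A)+\bigl(K_{\Sigma/\widetilde B}-\lfloor\tfrac lpF\rfloor\bigr).
\]
The last term is effective because the multiplier ideal is trivial. So the target contains $G_l$.

\smallskip
\noindent\textit{Step 2: the sections of $mA$ extend formally along an open set.}

There is an open set $j\colon V_0\hookrightarrow B$, with complement of codimension at least two, that is identified with an open subset of the smooth locus of $X_0$. Let $V_k$ be the corresponding open subscheme of $(t^{k+1}=0)\subset X$. Define sheaves on $B$ by
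\[
\mathcal L_k^m=j_*\sO_{V_k}(mL),\qquad
\mathcal K_k^l=j_*\sO_{V_k}(K_{X/T}+lL).
\]
Thus $\mathcal L_0^m=\sO_B(mA)$ and $\mathcal K_0^l=\omega_B(lA)$. There is an exact sequence
\begin{equation}\label{obstruction}
0\la\mathcal L_0^m\stackrel{t^k}{\la}\mathcal L_k^m\la\mathcal L_{k-1}^m
\stackrel{o}{\la}R^1j_*\sO_{V_0}(mA),
\end{equation}
and a similar one for $\mathcal K^l_k$. We will show that $o=0$.

Let $w\in B\setminus V_0$ be a point of codimension two. Since $B$ is 1-rational, there is an $l_0\geq1$ such that $G_l$ generates $\omega_B(lA)$ at $w$ for all $l\geq l_0$.

\smallskip
\noindent\textit{Claim:} For all $k\geq0$, $m\geq0$ and $l\geq l_0$, the maps $\mathcal L_k^m\la\mathcal L_0^m$ and $\mathcal K_k^l\la\mathcal K_0^l$ are surjective on the stalks at $w$.

\smallskip
We work with the stalks at $w$ and use induction on $k$. If the claim holds up to $k$, then $\mathcal L_k^m\la\mathcal L_{k-1}^m$ and $\mathcal K_k^l\la\mathcal K_{k-1}^l$ are also surjective: lift the reduction modulo $t$, subtract, divide by $t$, and repeat.

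Assume the claim up to $k-1$. An element of $\mathcal L_0^m$ can be written as $a/b$, where $a\in H^0(B,(m+d)A)$, $b\in H^0(B,dA)$ and $b(w)\neq0$. Lift it to $u\in\mathcal L_{k-1}^m$. The obstruction $o(u)$ lies in $H^2_w(\sO_B(mA))$.

Let $s\in G_{l_0}$, and put $l=l_0+m+d$. Then $as\in G_l$ and $bs\in G_{l_0+d}$. By Step 1 they extend to sections $\alpha$ and $\beta$ on $X$. The element $u\beta-\alpha$ of $\mathcal K_{k-1}^l$ vanishes modulo $t$. So it is $t$ times an element of $\mathcal K_{k-2}^l$, or zero if $k=1$. By induction it lifts to $\mathcal K_k^l$. Hence $u\beta$ lifts as well, which means that
\[
o(u)\cdot bs=0\quad\text{in }H^2_w(\omega_B(lA)).
\]
The sections $bs$ generate $\omega_B((l_0+d)A)$ at $w$. The ring $\sO_{B,w}$ is Cohen--Macaulay of dimension two, so by local duality multiplication gives an isomorphism
\[
H^2_w(\sO_B)\cong\operatorname{Hom}\bigl(\omega_{B,w},H^2_w(\omega_B)\bigr).
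\]
Therefore $o(u)=0$, which proves the claim for $\mathcal L_k^m$. For any $l\geq l_0$, every element of $\mathcal K_0^l$ is a sum of products $\phi s$ with $\phi\in\mathcal L_0^0$ and $s\in G_l$. Both factors lift to order $k$, and the induction is complete.

\smallskip
It follows that any local section in the image of $o$ is supported in codimension at least three. As $B$ is $S_3$, the sheaf $R^1j_*\sO_{V_0}(mA)=\mathcal H^2_{B\setminus V_0}(\sO_B(mA))$ has no nonzero section with such a support. So $o=0$. Since $H^1(B,mA)=0$, the sequence \eqref{obstruction} shows that $H^0(V_k,mL)\la H^0(V_{k-1},mL)$ is surjective for $m\geq1$. Hence
\[
P_m=\varprojlim_k H^0(V_k,mL)
\]
is a free $\C[[t]]$-module of rank $h^0(B,mA)$.

\smallskip
\noindent\textit{Step 3: the formal sections are algebraic.}

Let $\widehat X=X\times_T\Spec\C[[t]]$. This is a normal integral scheme. Put $\widehat R_m=H^0(\widehat X,mL)=R_m\otimes\C[[t]]$, so that $\widehat R_m\subset P_m$. All the $P_m$ lie in the completed local ring of $X$ at the generic point of $X_0$. The fraction field of this ring contains the function field of $\widehat X$, and $P_mP_l\subset P_{m+l}$. It suffices to prove that $\widehat R_m=P_m$, since then the ranks agree.

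Let $0\neq\phi\in P_m$, and fix a positive integer $c$. For $1\leq q\leq cl$, the equality of volumes gives
\[
\rk P_{l+qm}-\rk\widehat R_{l+qm}=o(l^n),
\]
whereas $\rk\widehat R_l$ grows like a positive multiple of $l^n$. So for $l\gg0$ the submodules $\phi^q\widehat R_l$ and $\widehat R_{l+qm}$ of $P_{l+qm}$ have nonzero intersection.

Taking $q=1$, we see that $\phi$ is a rational function on $\widehat X$. It has no pole along $X_0$. Suppose that a horizontal prime divisor $\Gamma$ has negative coefficient in $\dv(\phi)+mL$. Taking $q=cl$, we get a nonzero $s\in\widehat R_l$ with $\phi^{cl}s\in\widehat R_{l+clm}$. Then $\dv(s)+lL\geq cl\,\Gamma$. Taking degrees on the generic fiber with respect to an ample Cartier divisor $H$ gives $L\cdot H^{n-1}\geq c$. This is absurd, since $c$ was arbitrary. So $\phi\in\widehat R_m$. \qed

\medskip
The hypotheses (a) and (b) of Theorem~\ref{main} cannot simply be dropped. Nor can the condition on $X_0^{\min}$ in (a) be replaced by the same condition on $X_0$.

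\begin{example}\label{sharp}
We construct a projective family of 3-folds with rational singularities in which all the $D_t$-minimal models exist and have the same intersection numbers, but do not form a family.

Let $J\subset\mathbb P^2\times\pone$ be a smooth surface of bidegree $(3,1)$. It is a rational elliptic surface. Put $V=J\times\pone$, and let $G$ be a fiber of the map $p\colon V\la J\la\pone$ given by the elliptic fibration. Let $H$ be a very ample divisor on $V$ of degree one on the second factor, and let $\Sigma=(h=0)\in|H|$ be general. Since $-K_V$ is nef, $H^i(V,aG+bH)=0$ for $i>0$, $a\geq0$ and $b\geq1$. Also $H^i(V,\sO_V)=0$ for $i>0$. On the other hand $h^1(V,aG)=a$, because $R^1p_*\sO_V=\sO_{\pone}(-1)$.

We use the standard degeneration to the cone over a hyperplane section. Let $R=\bigoplus_bH^0(V,bH)$, and define $X\subset\Proj R[w]\times\C$ by $h=tw$, where $\deg w=1$. Then $X_t\cong V$ for $t\neq0$, and $X_0$ is the normal projective cone over $\Sigma$. The surface $\Sigma$ is birational to $J$, and $H^i(\Sigma,bH)=0$ for $i>0$ and $b\geq0$. So $X_0$ has rational singularities.

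Let $D$ be cut out by the cone over $G$. For $t\neq0$ we have $X_t^{\min}=V$. The model $X_0^{\min}$ is the normalized graph of $X_0\dashrightarrow\pone$. In both cases $D_t^{\min}$ is pulled back from $\pone$, so the four intersection numbers are $H^3$, $G\cdot H^2$, $0$ and $0$. The divisor $L=D+H$ is ample on every $X_t^{\min}$. However, the restriction sequences for $\Sigma\subset V$ give
\[
h^0(X_0,mL_0)=\sum_{b=0}^m h^0(\Sigma,mG+bH)\geq h^0(V,mG+mH)+m,
\]
where the last term comes from $H^1(V,mG)$ at $b=1$. So the Hilbert polynomials differ, and the models do not form a family. Along its exceptional curve, $X_0^{\min}$ has the singularity of a cone over an elliptic curve.
\end{example}

\section{Applications to flops}

Let $f\colon Y\la X$ be a flopping contraction of canonical 3-folds. Let $D^Y$ be a Cartier divisor with $-D^Y$ ample over $X$, and put $D=f_*D^Y$. The flop $Y^+$ is the $D$-minimal model of $X$. Let $p$ and $q$ be the projections from the normalized graph of $Y\dashrightarrow Y^+$. The $\Q$-divisor $p^*D^Y-q^*D^{Y^+}$ lies over finitely many points of $X$. We may therefore define
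\[
\nu(f,D)=\tfrac12\bigl(p^*D^Y-q^*D^{Y^+}\bigr)^3.
\]
This is a sum of local contributions. A $(-1,-1)$-curve on which $D^Y$ has degree $-d$ contributes $d^3$. We allow $f$ to be an isomorphism, in which case $\nu=0$.

\begin{lemma}\label{nu}
For sufficiently divisible $m$,
\[
\length R^1f_*\sO_Y(mD^Y)=\nu(f,D)\,\frac{m^3}{6}+O(m^2).
\]
\end{lemma}

\begin{proof}
Both sides are local on $X$. After compactifying an affine open set and blowing up at infinity, we may assume that $X$ is normal and projective and that $D^Y$ is still Cartier. For sufficiently divisible $m$, the sheaves $\sO_Y(mD^Y)$ and $\sO_{Y^+}(mD^{Y^+})$ have the same direct image, and the second has no higher direct images. So the length equals $\chi(Y^+,mD^{Y^+})-\chi(Y,mD^Y)$.

Put $a=p^*D^Y$, $b=q^*D^{Y^+}$ and $G=a-b$. Both projections contract $G$, so $Ga^2=Gb^2=0$. Hence $b^3-a^3=-Gab=\frac12G^3$, and the lemma follows from Riemann--Roch.
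\end{proof}

\begin{theorem}\label{flop}
Let $f\colon Y/T\la X/T$ be a projective morphism of families of canonical 3-folds such that every $f_t$ is a flopping contraction. Assume that the image of the exceptional set of $f$ is finite over $T$. Let $D^Y$ be a Cartier divisor with $-D^Y$ ample over $X$. Then $\nu(f_t,D_t)$ has a constant value $\nu$ on a punctured neighborhood of $0$, and
\[
\nu(f_0,D_0)\geq\nu.
\]
Equality holds if and only if the flops of the $f_t$ form a family near $0$.
\end{theorem}

The finiteness assumption only prevents flopping curves from escaping to infinity. It always holds if $X/T$ is proper.

\begin{proof}
The flop of the generic fiber and its graph spread out over a dense open subset of $T$, so $\nu(f_t,D_t)$ is generically constant.

Let $Q_m$ be the cokernel of $\sO_X(mD)\la\sO_{X_0}(mD_0)$, and put $\mathcal H_m=R^1f_*\sO_Y(mD^Y)$. This is a finite $\sO_T$-module. Since $R^2f_*=0$, it commutes with base change. The kernel of multiplication on $\mathcal H_m$ by a parameter at $0$ is $Q_m$. So $\length Q_m$ is the length of the fiber of $\mathcal H_m$ at $0$ minus the rank of $\mathcal H_m$. Applying Lemma~\ref{nu} at $0$ and at a very general point, we get
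\[
\length Q_m=\bigl(\nu(f_0,D_0)-\nu\bigr)\frac{m^3}{6}+O(m^2)
\]
for sufficiently divisible $m$. This proves the inequality. If the flops form a family, then $Q_m=0$ for sufficiently divisible $m$ by Serre vanishing, and equality holds.

Conversely, suppose that equality holds. Let $x\in X_0$ be a point over which $f_0$ is not an isomorphism. Compactify a neighborhood of $x$ in $X_0$ as in the proof of Lemma~\ref{nu}, and let $B$ be the $D_0$-minimal model of the compactification. Choose $r$, and a Cartier divisor $H$ on the compactification that avoids $x$, such that $A=r(D_0^B+H)$ is ample and Cartier. Let $W_m\subset H^0(B,mA)$ consist of the sections whose germs at $x$ lift to $\sO_X(mrD)$. These spaces form a graded subalgebra, and the codimension of $W_m$ is at most $\length Q_{mr}=O(m^2)$.

By Remark~\ref{usegrowth}, $\delta_F(D)=0$ for every $F$ centered at $x$. The defects with other centers vanish because $D$ is Cartier at their generic points. Since $K_X$ is $\Q$-Cartier \cite{Kaw99}, Theorem~\ref{defect} applies.
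\end{proof}

Flops over hypersurface double points always form families \cite[Proposition 2.11]{Tzi05}. The next example shows that this fails in multiplicity three, even if the line bundle $\mathcal A$ is omitted from Definition~\ref{family}.

\begin{example}\label{cubic}
Let $X$ be a general hyperplane section through the origin of
\[
(x_1x_2x_3=y_1y_2y_3)\subset\C^6,
\]
and let $t\colon X\la\C$ be a general linear form. Then $X_0$ is the cone over a smooth cubic surface $\Sigma$. The singular locus of $X$ consists of nine lines, on each of which two of the $x_i$ and two of the $y_j$ vanish. For $t\neq0$ the fiber $X_t$ has nine ordinary double points. So $X$ is a family of canonical 3-folds. Put $P_{ij}=(x_i=y_j=0)$ and $D=-P_{11}-P_{22}$.

We first construct the contraction. The functions $a=x_2x_3/y_1$ and $b=x_1x_3/y_2$ have divisors
\[
P_{22}+P_{23}+P_{32}+P_{33}-P_{11},\qquad
P_{11}+P_{13}+P_{31}+P_{33}-P_{22}.
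\]
In each case the zeros meet the poles only in $\operatorname{Sing}X$. Let $f\colon Y\la X$ be the normalized graph of $(a,b)\colon X\dashrightarrow\pone\times\pone$. It is an isomorphism over the smooth locus. The relation $ab=x_3y_3$ shows that all its fibers have dimension at most one. Hence $f$ and all the $f_t$ are small. In particular $Y$ is canonical, hence Cohen--Macaulay, so each $Y_t$ is normal and canonical. The divisor $-D^Y$ is the sum of the polar divisors of $a$ and $b$, so it is Cartier and $f$-ample. Thus $f$ is a family of flopping contractions. None of them is an isomorphism, since $D$ is not $\Q$-Cartier along a singular line that lies on $P_{11}$ but not on $P_{22}$.

Next let $Y^+\la X$ be the normalized graph of $(c,d)=(y_1/x_1,\,y_2/x_2)$. Again it is an isomorphism over the smooth locus. At a singular point other than the origin some $x_i$ is nonzero. There, either $c$ is regular, or $d$ is regular, or the relation $y_3cd=x_3$ is nontrivial. So the fiber over such a point has dimension at most one. The fiber over the origin has dimension at most two, and therefore $Y^+\la X$ is small. The polar divisors of $c$ and $d$ are linearly equivalent to $-P_{11}$ and $-P_{22}$. Hence $Y^+$ is the $D$-minimal model of $X$.

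The divisors $P_{11}$ and $P_{22}$ cut out two skew lines $l_1,l_2$ on $\Sigma$. The functions $c$ and $d$ are homogeneous of degree zero. On $\Sigma$ they define the two residual pencils of conics, which give a birational morphism $\Sigma\la\pone\times\pone$. So the fiber of $Y^+$ over the origin is a surface. Thus $Y_0^+\la X_0$ is divisorial, and it is not the flop of $f_0$.

\smallskip
\noindent\textit{Claim:} There is no projective morphism $Y'\la X$, with $Y'$ flat over $\C$, such that $Y_0'\la X_0$ is the flop of $f_0$.

\smallskip
By Lemma~\ref{lefschetz} and the preceding paragraph, it suffices to show that the flop of $f_0$, which is canonical, has isolated singularities. Blow up the vertex of $X_0$. We get a crepant resolution whose exceptional divisor is $\Sigma$, with normal bundle $-H$, where $H$ is the hyperplane class. Let $\widetilde D$ be the transform of $D_0$. Then $(\widetilde D-\lambda\Sigma)|_\Sigma=\lambda H-l_1-l_2$.

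For $\lambda=2$ this divisor is nef, and it is trivial exactly on the five lines $m_1,\dots,m_5$ contracted by $\Sigma\la\pone\times\pone$. These are disjoint $(-1,-1)$-curves of the 3-fold. For $\lambda=\frac32$ it is $\Q$-linearly equivalent to $\frac12\sum m_i$. Flop the five curves. The result is smooth, and $\Sigma$ becomes $\pone\times\pone$. The transform of $\widetilde D-\frac32\Sigma$ is trivial on this surface and has degree $\frac12$ on the five new curves. By the base point free theorem it contracts the surface to a point, and contracts nothing else. The image is the $D_0$-minimal model of $X_0$, and it has a single singular point. This proves the claim.
\end{example}

\begin{remark}
In Example~\ref{cubic} the $(-D_t)$-minimal models form the family $Y$, while the $D_t$-minimal models do not form a family. The divisors $D$ and $-D$ have the same support. So no condition that depends only on the family and on the support of the divisor, such as the count of crepant divisors in \cite{Tzi05} or in Theorem~\ref{count}, can be both necessary and sufficient.
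\end{remark}

\begin{thebibliography}{BCHM}

\bibitem[BdJ14]{BdJ14} B. Bhatt and A. J. de Jong, \emph{Lefschetz for local Picard groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 833--849.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[CCC24]{CCC} H.-K. Chen, J.-J. Chen and J. A. Chen, \emph{On the divisorial contractions to curves of threefolds}, arXiv:2411.16146.

\bibitem[dFH11]{dFH11} T. de Fernex and C. D. Hacon, \emph{Deformations of canonical pairs and Fano varieties}, J. Reine Angew. Math. 651 (2011), 97--126.

\bibitem[Elk78]{Elk78} R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. 47 (1978), 139--147.

\bibitem[FKL16]{FKL16} M. Fulger, J. Koll\'ar and B. Lehmann, \emph{Volume and Hilbert function of $\mathbb R$-divisors}, Michigan Math. J. 65 (2016), 371--387.

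\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[HX13]{HX13} C. D. Hacon and C. Xu, \emph{Existence of log canonical closures}, Invent. Math. 192 (2013), 161--195.

\bibitem[Kwk07]{Kwk07} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. 167 (2007), 129--133.

\bibitem[Kaw99]{Kaw99} Y. Kawamata, \emph{Deformations of canonical singularities}, J. Amer. Math. Soc. 12 (1999), 85--92.

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[Kol15]{Kol15} J. Koll\'ar, \emph{How much of the Hilbert function do we really need to know?}, arXiv:1503.08694.

\bibitem[Kol21]{Kol21} J. Koll\'ar, \emph{Deformations of varieties of general type}, arXiv:2101.10986.

\bibitem[Kol23]{Kol23} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

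\bibitem[KM92]{KM92} J. Koll\'ar and S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992), 533--703.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KSB88]{KSB88} J. Koll\'ar and N. I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988), 299--338.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LM22]{LM22} S. Lyu and T. Murayama, \emph{The relative minimal model program for excellent algebraic spaces and analytic spaces in equal characteristic zero}, arXiv:2209.08732.

\bibitem[Siu98]{Siu98} Y.-T. Siu, \emph{Invariance of plurigenera}, Invent. Math. 134 (1998), 661--673.

\bibitem[Tot12]{Tot12} B. Totaro, \emph{Jumping of the nef cone for Fano varieties}, J. Algebraic Geom. 21 (2012), 375--396.

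\bibitem[Tzi05]{Tzi05} N. Tziolas, \emph{Families of D-minimal models and applications to 3-fold divisorial contractions}, Proc. London Math. Soc. 90 (2005), 345--370. Statements are numbered as in the revised version of arXiv:math/0210048.

\end{thebibliography}

\end{document}
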